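# A direct proof of the Lü–Yong–Zhang representation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü, Yong and Zhang proved that, in a Brownian filtration, every $p$-integrable random variable with values in a Banach space $H$ is the time integral of an adapted process, provided $H^*$ has the Radon–Nikodým property. In particular, every Itô integral is a Lebesgue integral. Their proof is by duality. We prove the theorem with one telescoping sum, for every Banach space and with the optimal norm bound. We also give short proofs of stronger forms of their two companion theorems.

## 1. The theorem

Let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},\mathbb P)$ be a complete filtered probability space in which $\mathcal F_0$ contains the null sets. Let $(H,|\cdot|)$ be a Banach space, and let $1\le p<\infty$ and $0<s\le T$. Measurability of $H$-valued maps means strong measurability.

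Write $L^p_s=L^p(\Omega,\mathcal F_s;H)$, with norm $\|\cdot\|_p$. Let $Z_s=L^1_{\mathbb F}(0,s;L^p(\Omega;H))$ be the Banach space of progressively measurable processes with
$$\|u\|_{Z_s}=\int_0^s\|u(t)\|_p\,dt<\infty .$$
A progressively measurable process $u$ *represents* $\xi$ if, almost surely, its path is Bochner integrable and $\int_0^s u(t)\,dt=\xi$. By Minkowski's inequality, each $u\in Z_s$ represents some $\xi\in L^p_s$, and
$$\|\xi\|_p\le\|u\|_{Z_s}. \tag{1}$$

The theorem is the converse. Our only hypothesis is
$$\mathcal F_s=\sigma\Big(\bigcup_{t<s}\mathcal F_t\Big). \tag{L}$$
This holds for the augmented filtration of a Brownian motion $W$, because $W(s)=\lim_{t\uparrow s}W(t)$.

**Theorem 1.** *Assume (L). For every $\xi\in L^p_s$ and every $\varepsilon>0$ there is a predictable process $u$ such that*
$$\int_0^s u(t)\,dt=\xi\quad\text{a.s.},\qquad \|u\|_{Z_s}\le\|\xi\|_p+\varepsilon. \tag{2}$$
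*In particular, integration maps $Z_s$ onto $L^p_s$.*

### Previous results

Lü, Yong and Zhang [1, Theorem 3.1] proved this for the Brownian filtration when $H^*$ has the Radon–Nikodým property. Their proof has three steps:

1. Prove a Riesz-type theorem for vector-valued mixed-norm spaces over a sub-$\sigma$-field of a product, and so identify $Z_s^*$. This occupies Section 2 of [1].
2. Identify the adjoint of integration as $\eta\mapsto(\mathbb E[\eta\mid\mathcal F_t])_{t\le s}$, and bound it from below.
3. Apply Banach's dual criterion for surjectivity.

The general Riesz-type theorem was later found to need an additional hypothesis [2, 3]. This duality argument is the only proof of the full theorem that I know of. Later work such as [4] quotes the result from [1].

Explicit representations by weighted stochastic integrals are known under extra conditions on $\xi$. See the results of Yong summarized in [1, Theorem 1.3], and Dokuchaev [5]. Biagini and Žitković [6] characterize the real random variables represented by a process that is square integrable in time.

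**The norm estimate in [1].** The argument of [1] shows that the image of the *open* unit ball of $Z_s$ contains the *open* unit ball of $L^p_s$. This is equivalent to the bound in (2), and it is the form needed in Section 4 of [1]. The printed estimate has no $\varepsilon$, and its right-hand side applies the $Z_s$-norm to the random variable, where $\|\xi\|_p$ is evidently meant. Proposition 3 below shows that the estimate without $\varepsilon$ is false. So (2) is the full correct statement.

### What is new

The main contribution is the proof in Section 2. It uses only approximation by simple functions and the triangle inequality. It needs no dual space, Radon–Nikodým theorem, Hahn–Banach theorem, conditional expectation or martingale theory. It removes the hypothesis on $H^*$ and gives a formula for $u$.

The later sections are not needed for that proof. Section 3 shows that Theorem 1 is optimal, and proves the conjecture in [1, Remark 3.3(3)], which contains [1, Theorem 3.2]. Section 4 proves [1, Theorem 4.1] by a formula instead of Michael's selection theorem. It also answers the question on Hölder continuity raised in the introduction of [1].

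The ingredients of the main proof are old. A single delayed step is used in [1, Proposition 1.1] to show that the range of integration is dense. Summing successive corrections is familiar from the proof of the open mapping theorem. Making corrections on intervals that accumulate at the terminal time is a device used for stochastic integrals by Dudley [7] and by Mishura, Shevchenko and Valkeila [8]. I have not seen these ideas combined in print to prove Theorem 1.

## 2. The proof

We use one standard fact from measure theory.

> If an algebra of sets $\mathcal A$ generates $\mathcal F_s$, then the finite sums $\sum_i x_i\mathbf 1_{B_i}$, with $x_i\in H$ and $B_i\in\mathcal A$, are dense in $L^p_s$.

Indeed, the sets $A\in\mathcal F_s$ with $\inf_{B\in\mathcal A}\mathbb P(A\triangle B)=0$ form a $\sigma$-field containing $\mathcal A$, so they exhaust $\mathcal F_s$. Moreover $\|x\mathbf 1_A-x\mathbf 1_B\|_p=|x|\,\mathbb P(A\triangle B)^{1/p}$, and simple functions are dense in $L^p_s$.

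**Proof of Theorem 1.** Apply this fact to the algebra $\bigcup_{t<s}\mathcal F_t$. For each $n\ge1$ we obtain a time $t_n<s$ and an $\mathcal F_{t_n}$-measurable simple random variable $\xi_n$ with
$$\|\xi_n-\xi\|_p\le 2^{-n-1}\varepsilon .$$
Increasing the $t_n$ if necessary, we may assume that they increase strictly to $s$. Put $\xi_0=0$ and
$$\boxed{\;u(t)=\sum_{n\ge1}\frac{\xi_n-\xi_{n-1}}{t_{n+1}-t_n}\,\mathbf 1_{(t_n,t_{n+1}]}(t).\;}$$
This process is predictable, since $\xi_n-\xi_{n-1}$ is $\mathcal F_{t_n}$-measurable. By the triangle inequality,
$$\int_0^s\|u(t)\|_p\,dt=\sum_{n\ge1}\|\xi_n-\xi_{n-1}\|_p\le\|\xi\|_p+2\sum_{n\ge1}\|\xi_n-\xi\|_p\le\|\xi\|_p+\varepsilon .$$
In particular $\mathbb E\int_0^s|u(t)|\,dt<\infty$, so almost every path is integrable. Finally,
$$\int_0^{t_{n+1}}u(t)\,dt=\xi_n .$$
As $n\to\infty$, the left side tends to $\int_0^su(t)\,dt$ almost surely, and the right side tends to $\xi$ in $L^p$. So the two limits agree almost surely. ∎

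A predictable process is optional, progressively measurable and adapted. The theorem therefore holds with any of these measurability requirements.

The statement for Itô integrals, [1, Corollary 3.4], follows at once.

**Corollary 2.** *Let the filtration be Brownian and let $H$ be a Hilbert space. Let $\zeta$ be progressively measurable with*
$$N_p(\zeta):=\Big\|\Big(\int_0^T|\zeta(t)|^2dt\Big)^{1/2}\Big\|_p<\infty .$$
*Then there is a predictable $u$ with $\int_0^T\zeta\,dW=\int_0^Tu\,dt$ a.s. and $\|u\|_{Z_T}\le 2C_pN_p(\zeta)$, where $C_p$ depends only on $p$.*

**Proof.** The Burkholder–Davis–Gundy inequality in Hilbert space (see [9]) states that
$$\Big\|\sup_{t\le T}\Big|\int_0^t\zeta\,dW\Big|\,\Big\|_p\le C_pN_p(\zeta). \tag{3}$$
Apply Theorem 1 to $\xi=\int_0^T\zeta\,dW$ with $\varepsilon=\|\xi\|_p$. If $\xi=0$, take $u=0$. ∎

## 3. Optimality

In this section $H\ne\{0\}$. It suffices to construct counterexamples for $H=\mathbb R$. To see this, take a unit vector $x$ and a real-linear functional $\ell$ of norm one with $\ell(x)=1$. If $\xi$ is real and $u$ represents $\xi x$, then $\ell(u)$ represents $\xi$, and $|\ell(u)|\le|u|$.

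**Proposition 3.**

(a) *If every element of $L^p_s$ is represented by some process, then (L) holds.*

(b) *In the Brownian filtration, Theorem 1 fails with $\varepsilon=0$, for every $p$.*

**Proof.** (a) Let $A\in\mathcal F_s$, and let $u$ represent $x\mathbf 1_A$. Then $x\mathbf 1_A=\lim_n\int_0^{s-1/n}u(t)\,dt$ almost surely. Hence $A\in\sigma(\bigcup_{t<s}\mathcal F_t)$.

(b) Let $\xi=\operatorname{sgn}W(s)$, so that $\|\xi\|_p=1$. With $\Phi$ the standard normal distribution function, we have for $t<s$
$$M(t):=\mathbb E[\xi\mid\mathcal F_t]=2\Phi\big(W(t)/\sqrt{s-t}\big)-1\in(-1,1).$$
If $u\in Z_s$ represents $\xi$, then $u$ is not almost everywhere zero. Therefore
$$1=\mathbb E\xi^2=\int_0^s\mathbb E[u(t)\xi]\,dt=\int_0^s\mathbb E[u(t)M(t)]\,dt<\int_0^s\mathbb E|u(t)|\,dt\le\|u\|_{Z_s}.\qquad∎$$

Part (a) shows that the extension to arbitrary filtrations asserted in [1, Remark 3.3(2)] requires (L). Part (b) also settles the literal reading of the estimate printed in [1], namely $\|u\|_{Z_s}\le s\|\xi\|_p$. That bound fails for $s\le1$, and for $s>1$ it follows from Theorem 1.

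Next we show that the time exponent $1$ cannot be raised.

**Theorem 4.** *In the Brownian filtration there is a bounded $\mathcal F_s$-measurable $\xi$ such that, for every $u$ representing $\xi$:*

(i) *almost surely, the path of $u$ belongs to no $L^r(0,s;H)$ with $r>1$;*

(ii) *the function $t\mapsto\mathbb E|u(t)|$ belongs to no $L^r(0,s)$ with $r>1$.*

**Proof.** Let $t_n=s(1-2^{-n^2})$ for $n\ge0$, and put
$$\xi=\sum_{k\ge1}2^{-k}\operatorname{sgn}\big(W(t_k)-W(t_{k-1})\big).$$
The signs are independent and symmetric. So the sum $R_n$ of the terms with $k>n$ is uniformly distributed on $[-2^{-n},2^{-n}]$. It is also independent of $\mathcal F_{t_n}$.

If $u$ represents $\xi$, then $\int_{t_n}^su\,dt=\xi-\int_0^{t_n}u\,dt$ equals $R_n$ plus an $\mathcal F_{t_n}$-measurable random variable. Hence
$$\mathbb P\Big(\int_{t_n}^s|u|\,dt\le4^{-n}\Big)\le\sup_{c\in\mathbb R}\mathbb P\big(|R_n+c|\le4^{-n}\big)=2^{-n}.$$
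By the Borel–Cantelli lemma, almost surely $\int_{t_n}^s|u|\,dt>4^{-n}$ for all large $n$. The same bound gives $\int_{t_n}^s\mathbb E|u|\,dt\ge4^{-n}/2$ for all $n\ge1$.

On the other hand, if $f\in L^r(0,s)$ with $r>1$, then Hölder's inequality gives
$$\int_{t_n}^s|f|\,dt\le\big(s2^{-n^2}\big)^{1-1/r}\|f\|_{L^r}=o(4^{-n}).$$
Both assertions follow. ∎

Thus, for all $p\in[1,\infty]$ and $r\in(1,\infty]$, integration maps neither $L^p_{\mathbb F}(\Omega;L^r(0,s;H))$ nor $L^r_{\mathbb F}(0,s;L^p(\Omega;H))$ onto $L^p_s$. This is the conjecture in [1, Remark 3.3(3)]. Theorem 3.2 of [1] is the case of the second space with $1<p<\infty$.

## 4. Dependence on the upper limit

**Theorem 5.** *Let $X$ be an adapted $H$-valued process with continuous paths and $X(0)=0$. Suppose that $X:[0,T]\to L^p_T$ is continuous. Then there is a continuous map $s\mapsto u(\cdot,s)$ from $[0,T]$ to $Z_T$ such that, for each $s$,*
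$$u(t,s)=0\ \text{ for }t\ge s,\qquad \int_0^su(t,s)\,dt=X(s)\quad\text{a.s.}$$
*For $0<\alpha<1$, this map can be chosen $\alpha$-Hölder if and only if $X:[0,T]\to L^p_T$ is $\alpha$-Hölder.*

For $\zeta$ as in Corollary 2, the process $X(t)=\int_0^t\zeta\,dW$ satisfies the hypotheses, by (3) and dominated convergence. This gives [1, Theorem 4.1].

**Proof.** We telescope again, this time using the resolvent identity for $d/dt$. Set $X(t)=0$ for $t<0$. Let $w$ be the modulus of continuity of $X:(-\infty,T]\to L^p_T$. It is bounded, and $w(0+)=0$. For $\lambda\ge0$ define the continuous adapted process
$$Y_\lambda(t)=X(t)-\lambda\int_0^te^{-\lambda(t-a)}X(a)\,da,$$
and put $m(\lambda)=\sup_{0\le t\le T}\|Y_\lambda(t)\|_p$. Then $Y_0=X$. For $\lambda>0$ we have $Y_\lambda(t)=\int_0^\infty e^{-a}\big(X(t)-X(t-a/\lambda)\big)\,da$, so
$$m(\lambda)\le\int_0^\infty e^{-a}w(a/\lambda)\,da\longrightarrow0\qquad(\lambda\to\infty). \tag{4}$$

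Pathwise, $(X-Y_\lambda)'=\lambda Y_\lambda$. So $D=Y_\lambda-Y_\mu$ solves $D'=-\mu D+(\mu-\lambda)Y_\lambda$ with $D(0)=0$. That is,
$$Y_\lambda(s)-Y_\mu(s)=(\mu-\lambda)\int_0^se^{-\mu(s-t)}Y_\lambda(t)\,dt. \tag{5}$$

By (4), we can choose $0=\lambda_0<\lambda_1<\cdots\to\infty$ with $\sum_nm(\lambda_n)<\infty$. Put
$$k_n(a)=(\lambda_{n+1}-\lambda_n)e^{-\lambda_{n+1}a}\mathbf 1_{\{a>0\}},\qquad u(t,s)=\sum_{n\ge0}k_n(s-t)Y_{\lambda_n}(t). \tag{6}$$
Since $\int k_n\le1$, the $n$-th term has $Z_T$-norm at most $m(\lambda_n)$. So the series converges in $Z_T$, and it vanishes for $t\ge s$. By (1) we may integrate term by term. Then (5) and (4) give, in $L^p$,
$$\int_0^su(t,s)\,dt=\sum_{n\ge0}\big(Y_{\lambda_n}(s)-Y_{\lambda_{n+1}}(s)\big)=X(s).$$

For $\delta\ge0$, direct integration gives $\|k_n(\cdot+\delta)-k_n\|_{L^1(\mathbb R)}\le2(1-e^{-\lambda_{n+1}\delta})$. Hence
$$\|u(\cdot,s)-u(\cdot,s')\|_{Z_T}\le2\sum_{n\ge0}m(\lambda_n)\min\{1,\lambda_{n+1}|s-s'|\}. \tag{7}$$
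By dominated convergence, the right side tends to $0$ with $|s-s'|$. This proves continuity.

Now suppose $w(h)\le Kh^\alpha$, and take $\lambda_n=2^n/T$ for $n\ge1$. Then $m(\lambda_n)\le KT^\alpha2^{-n\alpha}$ for all $n\ge0$. For $n=0$ this follows from $X(0)=0$, and for $n\geq1$ from (4) and $\Gamma(1+\alpha)\le1$. With $\delta=|s-s'|>0$, the right side of (7) is at most
$$2KT^\alpha\Big(\frac{2\delta}{T}\sum_{2^n\le T/\delta}2^{n(1-\alpha)}+\sum_{2^n>T/\delta}2^{-n\alpha}\Big)\le C_\alpha K\delta^\alpha .$$
Conversely, for any family $u$ as in the theorem, (1) gives $\|X(s)-X(s')\|_p\le\|u(\cdot,s)-u(\cdot,s')\|_{Z_T}$. ∎

The authors of [1] expected Hölder continuity in $s$ up to order $1/2$ for Itô integrals. In the $Z_T$-norm, Theorem 5 says exactly when this holds. Here are two examples.

- If $\sup_t\|\zeta(t)\|_{\max(p,2)}<\infty$, then (3) and Minkowski's inequality show that $X$ is $\tfrac12$-Hölder in $L^p$. So the exponent $1/2$ is attained.
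- If $\zeta$ is real and deterministic with $\int_0^t\zeta(a)^2\,da=1/\log(eT/t)$, then $X(t)$ is Gaussian and $\|X(t)\|_p=c_p(\log(eT/t))^{-1/2}$. So no positive Hölder exponent is possible.

## References

Theorem and section numbers for [1] refer to the arXiv version.

[1] Q. Lü, J. Yong and X. Zhang, *Representation of Itô integrals by Lebesgue/Bochner integrals*, J. Eur. Math. Soc. 14 (2012), 1795–1823; arXiv:1007.2969.

[2] Q. Lü, J. Yong and X. Zhang, *Erratum to "Representation of Itô integrals by Lebesgue/Bochner integrals"*, J. Eur. Math. Soc. 20 (2018), 259–260.

[3] Q. Lü and J. van Neerven, *On conditional expectations in $L^p(\mu;L^q(\nu;X))$*, arXiv:1606.02780.

[4] Y. Wang, D. Yang, J. Yong and Z. Yu, *Exact controllability of linear stochastic differential equations and related problems*, arXiv:1603.07789.

[5] N. Dokuchaev, *Optimal replication of random claims by ordinary integrals with applications in finance*, arXiv:1301.0381.

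[6] S. Biagini and G. Žitković, *Representation of random variables as Lebesgue integrals*, arXiv:2209.08629.

[7] R. M. Dudley, *Wiener functionals as Itô integrals*, Ann. Probab. 5 (1977), 140–141.

[8] Yu. Mishura, G. Shevchenko and E. Valkeila, *Random variables as pathwise integrals with respect to fractional Brownian motion*, Stochastic Process. Appl. 123 (2013), 2353–2369.

[9] C. Marinelli and M. Röckner, *On the maximal inequalities of Burkholder, Davis and Gundy*, Expo. Math. 34 (2016), 1–26.
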